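\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title{A short proof of multiplicity one for strictly stable Allen-Cahn minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guaraco, Marques and Neves that strictly stable limit interfaces of the Allen-Cahn equation have multiplicity one. The proof slides one explicit family of subsolutions, and needs no blow-up, no classification of entire solutions and no elliptic estimates. It also places the nodal set within distance $O(\e^2)$ of the interface.
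\end{abstract}

\maketitle

\section{Introduction}

The link between phase transitions and minimal hypersurfaces goes back to Modica-Mortola (\cite{MM}). On a Riemannian manifold $(M^n,g)$, it is expressed through the Allen-Cahn equation
\begin{equation}\label{AC}
\e^2\Delta u-W'(u)=0,\qquad W(u)=\frac{(1-u^2)^2}{4},
\end{equation}
and its energy density
\[
e_\e(u)=\e\frac{|\nabla u|^2}{2}+\frac{W(u)}{\e}.
\]
Consider a sequence of $C^2$ solutions on an open set $U\subset M$, with $\e\to0$. A minimal hypersurface $\Gamma\subset U$ is their \textit{limit interface} if the nodal sets $\{u=0\}$ converge to $\Gamma$ in the Hausdorff distance. When the energy is bounded, a subsequence of the densities concentrates on $\Gamma$ as an integer multiple of $\sigma_0=\int_{-1}^1\sqrt{2W}$ times area (see \cite{HT}). This integer is the \textit{multiplicity}.

The purpose of this note is to give an elementary proof of the main result of Guaraco-Marques-Neves (\cite[Theorem 1.1]{GMN}):

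\begin{theorem}\label{main}
Suppose that a sequence of solutions to \eqref{AC} on an open set $U\subset M$ has as limit interface a closed, embedded, two-sided, strictly stable minimal hypersurface $\Gamma\subset U$. Then the multiplicity is one, that is,
\[
\int_U\zeta\, e_\e(u)\longrightarrow\sigma_0\int_\Gamma\zeta\qquad\text{for every }\zeta\in C_c(U).
\]
\end{theorem}

The dimension is arbitrary and $M$ need not be closed. We assume no bound on the index, the energy or the supremum of the solutions, and we do not assume that they change sign across $\Gamma$. As in \cite{GMN}, passing to a double cover gives:

\begin{corollary}\label{onesided}
A closed, connected, embedded, one-sided minimal hypersurface whose two-sided double cover is strictly stable is never a limit interface.
\end{corollary}

We deduce both statements from a pointwise comparison with the one dimensional solution $\psi(\tau)=\tanh(\tau/\sqrt2)$:

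\begin{theorem}\label{profile}
In the setting of Theorem \ref{main}, let $\Gamma$ be connected and let $t$ be the signed distance to $\Gamma$. There are $r,C>0$ such that for $\e$ small, after possibly replacing $u$ by $-u$,
\[
|u-\psi(t/\e)|\leq C\e\quad\text{on }\{|t|\leq r\}.
\]
In particular, the zeros of $u$ in this set satisfy $|t|=O(\e^2)$.
\end{theorem}

Theorem \ref{profile} is proven by sliding the functions
\begin{equation}\label{barrier}
v_s=\psi(d_s/\e)+\e^2V\eta(d_s/\e)-\e\,(s+d_s^2)
\end{equation}
under $u$. Here $d_s$ is the signed distance to the graph of $s$ times a first eigenfunction of the Jacobi operator $\Delta_\Gamma+V$, and $\eta$ is a fixed function of one variable. Strict stability contributes a positive term of size $\e s$ to $\e^2\Delta v_s-W'(v_s)$. The function $\eta$ cancels the only error of size $\e^2$, so $v_s$ remains a subsolution down to $s=O(\e^2)$. This is far below the width $\e$ of the transition layer. The barriers therefore determine the profile of $u$, and its energy follows from one integration by parts.

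\subsection{Earlier proofs of multiplicity one}

Higher multiplicity does occur on unstable hypersurfaces, as shown by del Pino-Kowalczyk-Wei-Yang (\cite{DKWY}). In dimension three, for solutions of bounded index and energy, Chodosh-Mantoulidis (\cite{CM}) showed that it forces the existence of a positive Jacobi field.

The idea of proving Theorem \ref{main} by sliding subsolutions towards $\Gamma$ is due to \cite{GMN}. Their barriers are modeled on constant mean curvature leaves and are obtained by inverting linearized operators in H\"older spaces. They confine the nodal set to distance $O(\e)$ from $\Gamma$. The proof then continues with a blow-up, an extension of Farina's theorem on the Gibbons conjecture (\cite{Farina}), and exponential decay estimates. Recently, Chen-Lan (\cite{CL}) extended the theorem to anisotropic energies. They build barriers from the distance to the graphs of a first eigenfunction, as we do. Their barriers also reach distance $O(\e)$, and are followed by the same three steps. The argument given here removes all three.

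We do not treat anisotropic energies, nor the separate uniqueness theorem for non-degenerate interfaces that is also proven in \cite{GMN}.

\subsection{Explicit barriers for the Allen-Cahn equation}

The ingredients of \eqref{barrier} are classical in the parabolic theory. Subsolutions made by translating the profile and lowering it by a small constant go back to Fife-McLeod (\cite{FM}), and were adapted to curved interfaces by X. Chen (\cite{Chen}). Corrections to the shape of the profile were used by Nochetto-Paolini-Verdi (\cite{NPV}), for the double obstacle potential, and by Bellettini-Paolini (\cite{BP}) to approximate mean curvature flow to essentially second order. The function $\eta$ is also familiar from gluing constructions (see \cite{DKW}). Our contribution is the observation that, near a strictly stable hypersurface, a barrier of this kind proves the whole theorem.

\section{Organization}

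Section \ref{notation} fixes conventions. Sections \ref{canonical}, \ref{fermi} and \ref{elementary} each contain one elementary lemma, concerning $\eta$, $d_s$ and $u$ respectively. Section \ref{proofs} proves the results above from the properties of $v_s$, which are checked in Section \ref{barrierproof}. None of the works cited in the introduction is used in the proofs.

\section{Notation}\label{notation}

We drop the index of the sequence, so ``for $\e$ small'' means ``far enough along the sequence''. The constant $C$, which may change from line to line, and the constants implicit in $O(\cdot)$ do not depend on $\e$, on the parameter $s$ or on the point. We write
\[
Q(v)=\e^2\Delta v-W'(v).
\]
Only two consequences of the Hausdorff convergence are needed:
\begin{enumerate}
\item[(a)] each compact subset of $U\setminus\Gamma$ contains no zero of $u$, for $\e$ small;
\item[(b)] each neighborhood of a point of $\Gamma$ contains a zero of $u$, for $\e$ small.
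\end{enumerate}
These pass to the open sets obtained by deleting from $U$ all components of $\Gamma$ but one, and the conclusion of Theorem \ref{main} is local. We therefore assume that $\Gamma$ is connected.

\section{A correction to the canonical solution}\label{canonical}

The function $\psi(\tau)=\tanh(\tau/\sqrt2)$ satisfies $\psi''=W'(\psi)$ and $\sqrt2\,\psi'=1-\psi^2$. Hence $W(\psi)=(\psi')^2/2$ and $\int_\R(\psi')^2=\sigma_0$. Moreover, $\psi'$ is comparable to $e^{-\sqrt2|\tau|}$, and
\begin{equation}\label{psi}
W''(\psi)=2-3\sqrt2\,\psi'\geq 2-5\psi',\qquad \tau^2\psi'\leq C,\qquad \tau^2|\psi-\sgn\tau|\leq C.
\end{equation}

\begin{lemma}\label{eta}
There is a smooth function $\eta:\R\to\R$, with $\eta$ and $\eta'$ bounded, such that
\[
\eta''-W''(\psi)\eta=\tau\psi'.
\]
\end{lemma}

\begin{proof}
Let $I(\tau)=\int_{-\infty}^\tau\rho\,\psi'(\rho)^2d\rho$. The integrand is odd, so $I$ is even, and it follows that $|I|\leq C(1+|\tau|)(\psi')^2$ on all of $\R$. Set $f(\tau)=\int_0^\tau I/(\psi')^2$ and $\eta=\psi'f$. Since $|\psi''|\leq\sqrt2\,\psi'$, we have $|\eta|+|\eta'|\leq C(1+\tau^2)\psi'\leq C$. Since $\psi'''=W''(\psi)\psi'$, we have $\eta''-W''(\psi)\eta=((\psi')^2f')'/\psi'=\tau\psi'$.
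\end{proof}

\section{Fermi coordinates}\label{fermi}

Choose a unit normal $\nu$ to $\Gamma$ and let $(x,t)$ denote the point $\exp_x(t\nu(x))$. Functions on $\Gamma$ are extended so as to be independent of $t$. Let $V=|A|^2+\Ric(\nu,\nu)$, where $A$ is the second fundamental form of $\Gamma$. Strict stability means that the first eigenvalue $\lambda$ of $-\Delta_\Gamma-V$ is positive. We fix a positive first eigenfunction $\phi$, scaled so that
\begin{equation}\label{eigen}
-\Delta_\Gamma\phi=(V+\lambda)\phi,\qquad\lambda\phi\geq6.
\end{equation}

Let $d_s$ be the signed distance to the graph $\{t=s\phi(x)\}$, positive above the graph. By the tubular neighborhood theorem with a parameter, there are $r,s_0>0$ such that the compact set $N=\{|t|\leq r\}$ lies in $U$, contains these graphs in its interior for $|s|\leq s_0$, and $d_s(p)$ is smooth in $(p,s)\in N\times[-s_0,s_0]$. Note that $d_0=t$ and $|\nabla d_s|=1$. The same $r$ serves for both choices of $\nu$.

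\begin{lemma}\label{distance}
On $N$ we have $d_s=t-s\phi+O(s^2)$ and
\[
\Delta d_s=\lambda\phi s-Vd_s+O(s^2+d_s^2).
\]
\end{lemma}

\begin{proof}
Let $\dot d=\partial_sd_s|_{s=0}$. Differentiating $|\nabla d_s|^2=1$ and $d_s(x,s\phi(x))=0$ at $s=0$ gives $\partial_t\dot d=0$ on $N$ and $\dot d=-\phi$ on $\Gamma$. Thus $\dot d=-\phi$ on $N$, and Taylor's formula in $s$ gives the first expansion, as well as $\Delta d_s=\Delta t-s\Delta\phi+O(s^2)$.

On $\Gamma$ we have $\Delta\phi=\Delta_\Gamma\phi$, $\Delta t=0$ by minimality, and $\partial_t\Delta t=-V$ by the Riccati equation. Using \eqref{eigen},
\[
\Delta d_s=-Vt+s(V+\lambda)\phi+O(s^2+t^2).
\]
Now substitute $t=d_s+s\phi+O(s^2)$.
\end{proof}

\section{Elementary bounds for solutions}\label{elementary}

Bounds of the following type are standard. We need them only in a weak form, which has a direct proof.

\begin{lemma}\label{bounds}
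Let $S\subset U$ be compact. For $\e$ small,
\begin{enumerate}
\item $|u|\leq1+C\e^2$ on $S$;
\item $|u|\geq1-C\e^2$ on $S$, provided that $S\cap\Gamma=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, it suffices to prove the bounds on $B'$, where $B'\Subset B\Subset U$ are small concentric geodesic balls, with $\overline B\cap\Gamma=\emptyset$ in case (2). Fix $\chi\in C^\infty(\overline B)$ with $0<\chi\leq1$ in $B$, $\chi=1$ on $B'$, and $\chi=0$, $\nabla\chi\neq0$ on $\partial B$.

(1) At a positive maximum of $\chi u$ we have $\chi\nabla u=-u\nabla\chi$, and so
\[
0\geq\e^2\chi\Delta(\chi u)=u\big[\chi^2(u^2-1)+\e^2(\chi\Delta\chi-2|\nabla\chi|^2)\big].
\]
Hence $(\chi u)^2\leq1+C\e^2$ at that point. This bounds $u$ from above on $B'$, and the same applies to $-u$.

(2) By (a) we may assume that $u>0$ on $\overline B$. The function $\Delta(\chi^2)=2|\nabla\chi|^2+2\chi\Delta\chi$ is positive near $\partial B$, so $\Delta(\chi^2)\geq-C\chi^2$ on $B$. The quotient $u/\chi^2$ attains its minimum $m>0$ at some $q\in B$. Then $u-m\chi^2$ is nonnegative and vanishes at $q$, so at this point
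\[
u(u^2-1)=\e^2\Delta u\geq\e^2m\Delta(\chi^2)\geq-C\e^2u.
\]
Thus $u(q)^2\geq1-C\e^2$, and on $B'$ we have $u\geq m\geq u(q)\geq1-C\e^2$.
\end{proof}

\section{Proof of the main results}\label{proofs}

The next lemma lists what we need from the functions \eqref{barrier}, which depend continuously on $s$. It is proven in Section \ref{barrierproof}.

\begin{lemma}\label{barriers}
After decreasing $s_0$, there are $K,c>0$ and $\delta\in(0,r)$ such that, for $\e$ small and all $s\in[K\e^2,s_0]$:
\begin{enumerate}
\item $Q(v_s)>0$ on $N$;
\item $v_s\leq\pm1-c\e$ on $\{t=\pm r\}$;
\item $v_{s_0}\leq1-c\e$ on $N$, and $v_{s_0}\leq-1-c\e$ on $\{-r\leq t\leq\delta\}$;
\item $v_{K\e^2}\geq\psi(t/\e)-C\e$ on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{profile}}]
Throughout, $\e$ is small. By (a), $u$ has a constant sign on each of the connected sets $\{t=r\}$ and $\{t=-r\}$.

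\begin{claim}\label{slide}
If $u>0$ on $\{t=r\}$, then $u\geq\psi(t/\e)-C\e$ on $N$.
\end{claim}

By (a), $u>0$ on $\{\delta\leq t\leq r\}$. Lemma \ref{bounds} gives $u\geq1-C\e^2$ on this set and $u\geq-1-C\e^2$ on all of $N$. By items (2) and (3) of Lemma \ref{barriers}, it follows that $u>v_s$ on $\partial N$ for every $s\in[K\e^2,s_0]$, and that $u>v_{s_0}$ on $N$.

Suppose that $\min_N(u-v_s)\leq0$ for some $s\in[K\e^2,s_0]$, and take the largest such $s$. Then $s<s_0$, so the minimum equals zero, and it is attained at an interior point. There $u=v_s$ and $\Delta u\geq\Delta v_s$, whence $0=Q(u)\geq Q(v_s)>0$, a contradiction. Therefore $u>v_{K\e^2}$ on $N$, and item (4) proves the claim.

\medskip
Claim \ref{slide} also holds with $-u$ in place of $u$, and with $-t$ in place of $t$. From now on we choose the sign of $u$ so that $u>0$ on $\{t=r\}$.

\begin{claim}\label{sign}
$u<0$ on $\{t=-r\}$.
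\end{claim}

Otherwise, Claim \ref{slide} for $t$ and for $-t$ gives $u\geq\psi(|t|/\e)-C\e$ on $N$. Since $\psi(1)>3/5$, we get $u\geq1/2$ on $\{\e\leq|t|\leq r\}$. On $\{|t|\leq\e\}$ we have $-C\e\leq u\leq1+C\e^2$, so that $\e^2\Delta u=u^3-u\leq C\e$, while $\Delta(t^2)=2+2t\Delta t\geq1$. Hence $u-t^2/(4\e^2)$ is superharmonic on $\{|t|\leq\e\}$. It is at least $1/4$ on the boundary of this set, and therefore also inside. So $u\geq1/4$ on all of $N$, which contradicts (b).

\medskip
By Claim \ref{sign}, we can apply Claim \ref{slide} to the pair $(-u,-t)$. As $\psi$ is odd, this gives $u\leq\psi(t/\e)+C\e$, and the estimate follows. At a zero of $u$ it reads $|\psi(t/\e)|\leq C\e$, which forces $|t|=O(\e^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By approximation and a partition of unity, we may take $\zeta$ smooth, nonnegative and compactly supported in $\Omega$, where $\Omega$ is either $\{|t|<r\}$ or a ball $B\Subset U\setminus\Gamma$. Set $h=\psi(t/\e)$ in the first case and $h=1$ in the second. The energy density is even in $u$, so by Theorem \ref{profile} and Lemma \ref{bounds} we may assume that $w=u-h=O(\e)$ on $\Omega$.

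In the first case $Q(h)=\e\psi'(t/\e)\Delta t=O(\e)$, and in the second $Q(h)=0$. Thus $\e^2\Delta w=W'(u)-W'(h)-Q(h)=O(\e)$. It follows that $w\Delta w=O(1)$ and
\[
\int\zeta|\nabla w|^2=\int\Big(\frac12w^2\Delta\zeta-\zeta w\Delta w\Big)=O(1).
\]
Write $e_\e(u)=|F(u)|^2$, where $F(u)=\big(\sqrt{\e/2}\,\nabla u,\ (1-u^2)/(2\sqrt\e)\big)$. By the triangle inequality in $L^2(\zeta\,d\mathrm{vol})$,
\[
\bigg|\Big(\int\zeta e_\e(u)\Big)^{1/2}-\Big(\int\zeta e_\e(h)\Big)^{1/2}\bigg|^2
\leq\int\zeta\Big(\frac\e2|\nabla w|^2+\frac{(u^2-h^2)^2}{4\e}\Big)=O(\e).
\]
Finally, $e_\e(h)=\e^{-1}\psi'(t/\e)^2$ in the first case and $e_\e(h)=0$ in the second. In both, $\int\zeta e_\e(h)\to\sigma_0\int_\Gamma\zeta$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{onesided}}]
Suppose that such a hypersurface is a limit interface. Let $\tilde\Gamma$ be its unit normal bundle, which is connected, and let $\iota$ be the deck involution. For small $\rho$, the normal exponential map makes $\tilde\Gamma\times(-\rho,\rho)$ a double cover of a tubular neighborhood. The lifted solutions satisfy (a) and (b), and are invariant under $(x,t)\mapsto(\iota x,-t)$. They thus have the same sign on $\{t=r\}$ and $\{t=-r\}$, contrary to Claim \ref{sign}.
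\end{proof}

\section{Proof of Lemma \ref{barriers}}\label{barrierproof}

Let $0\leq s\leq s_0$. We abbreviate $d=d_s$ and $\tau=d/\e$, and evaluate $\psi$, $\eta$ and their derivatives at $\tau$. Then
\[
v_s=\psi+z,\qquad z=\e^2V\eta-\e(s+d^2).
\]

\medskip
\noindent\textbf{The differential inequality.} By \eqref{psi} we have $d^2\psi'=O(\e^2)$. Using $|\nabla d|=1$, Lemma \ref{distance} and the bounds on $\eta$ and $\eta'$, we obtain
\begin{align*}
\e^2\Delta\psi&=\psi''+\e\psi'\Delta d=W'(\psi)+\e\lambda\phi s\psi'-\e^2V\tau\psi'+O(\e s^2\psi'+\e^3),\\
\e^2\Delta z&=\e^2V\eta''+\e^3\big(V\Delta d+2\langle\nabla V,\nabla d\rangle\big)\eta'+\e^4\eta\Delta V-\e^3\Delta(d^2)=\e^2V\eta''+O(\e^3),\\
W'(v_s)&=W'(\psi)+W''(\psi)z+O(z^2),\qquad z^2=O\big(\e^4+\e^2(s+d^2)\big).
\end{align*}
In $Q(v_s)$, the terms containing $\e^2V$ add up to $\e^2V(\eta''-W''(\psi)\eta-\tau\psi')$, which vanishes by Lemma \ref{eta}. What remains is
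\[
Q(v_s)=\e\lambda\phi s\psi'+\e W''(\psi)(s+d^2)+O\big(\e s^2\psi'+\e^2(s+d^2)+\e^3\big).
\]
Inserting $W''(\psi)\geq2-5\psi'$, and using $d^2\psi'=O(\e^2)$ once more, we find a constant $C_0$ such that
\[
Q(v_s)\geq\e s\psi'\,(\lambda\phi-5-C_0s)+\e(2-C_0\e)(s+d^2)-C_0\e^3.
\]
Decrease $s_0$ so that $C_0s_0\leq1$, and let $C_0\e\leq1$. Since $\lambda\phi\geq6$, we conclude that
\[
Q(v_s)\geq\e s-C_0\e^3.
\]
This proves (1), with $K=2C_0$.

\medskip
\noindent\textbf{The pointwise bounds.} We use that $v_s\leq\psi+C\e^2-\e(s+d^2)$, and that by \eqref{psi} we have $\psi=\sgn d+O(\e^2)$ wherever $|d|$ is bounded below by a positive constant.

Decreasing $s_0$ again, we have $\pm d\geq r/2$ on $\{t=\pm r\}$. On these sets $v_s\leq\pm1+C\e^2-\e r^2/4$. Next, $v_{s_0}\leq1+C\e^2-\e s_0$ on $N$. Let $\delta=\frac12s_0\min\phi$. The function $d_{s_0}$ is negative on the compact set $\{-r\leq t\leq\delta\}$, so there $v_{s_0}\leq-1+C\e^2-\e s_0$. This proves (2) and (3), with $c=\min\{r^2/8,s_0/2\}$.

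Finally, for $s=K\e^2$ we have $d=t+O(\e^2)$ and $z=O(\e)$. As $\psi'$ is bounded, $v_s=\psi(t/\e)+O(\e)$, which gives (4). \qed

\end{document}
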